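\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[A pointwise approach to Poincar\'e inequalities]
{A pointwise approach to two-measure Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinnunen, Korte, Lehrb\"ack and V\"ah\"akangas proved that, under a balance
condition, a two-measure $(p,p)$-Poincar\'e inequality on a geodesic space implies
a maximal $(p,p-\eps)$-Poincar\'e inequality. We give a short proof of their
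theorem and remove its $A_\infty$ hypothesis. The exponent is lowered in a
pointwise inequality, by applying that inequality to an average of Lipschitz
extensions and absorbing a best constant. The Keith--Zhong theorem is not used;
its version for Lipschitz functions on geodesic spaces is a special case of the
argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a geodesic metric space $X$ carrying doubling measures $\mu$ and $\nu$.
This note concerns the two-measure Poincar\'e inequality
\begin{equation}\label{e.PI}
\biggl(\fint_B |u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q}
\le C\diam(B)\biggl(\fint_B g^p\,d\mu\biggr)^{1/p},
\end{equation}
in which $B$ is a ball, $u$ is Lipschitz and $g$ is a $p$-weak upper gradient of
$u$. The question is whether the exponent on the right can be lowered.

For $\mu=\nu$, $q=1<p$ and complete $X$, Keith and Zhong \cite{KZ} showed that it
can. Other proofs were found by Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong
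\cite{KLVZ} and by Eriksson-Bique \cite{EB}. For two measures the answer depends
on a balance condition of the type introduced by Chanillo and Wheeden \cite{CW}.
The main theorem of Kinnunen, Korte, Lehrb\"ack and V\"ah\"akangas
\cite[Theorem~6.1]{KKLV} starts from \eqref{e.PI} with $q=p$, a $(p-\tau)$-balance
condition, an independence property of upper gradients, and an $A_\infty$
condition on $\nu$ with respect to $\mu$. It concludes that a sharp maximal
function of $u$ is controlled by $g$ in $L^{p-\eps}$. Its proof adapts \cite{KLVZ}
and involves a Whitney cover, several auxiliary maximal functions, a stopping
construction, and a further covering inside each stopping ball.

We prove this theorem, without the $A_\infty$ condition, as Theorem~\ref{t.main}.
The self-improvement takes place entirely in the pointwise inequality
\[
|u(x)-u(y)|\le K\,d(x,y)\max\{M_pg(x),M_pg(y)\},
\]
where $M_p$ is the Hardy--Littlewood maximal operator with exponent $p$. Suppose
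that $u$ satisfies this inequality with the exponent $p-1/k$ and some unknown best
constant $A$. Then $u$ is $A\lambda$-Lipschitz on $\{M_{p-1/k}\,g\le\lambda\}$. We
extend $u$ from $k$ such sets, each containing $x$ and $y$, and apply the known
inequality to the mean of the extensions. This bounds $A$ by a multiple of
$k^{1/p-1}A$ plus a term of lower order, and hence bounds $A$. Since the extensions
agree with $u$ at $x$ and $y$, the error that they make elsewhere never has to be
estimated. It is for that error that \cite{KKLV} needs the second covering and the
$A_\infty$ condition.

Several ingredients are borrowed. The gain obtained by averaging extensions over
many levels is due to Keith and Zhong and is also used in \cite{KLVZ,KKLV}.
Truncation along level sets of the maximal function of the gradient is familiar
from Acerbi--Fusco \cite{AF} and Lewis \cite{L}. The closest earlier argument, and
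the simplest known to us for one measure, is that of Eriksson-Bique \cite{EB}; see
also \cite{EBLV}. From it come Lemma~\ref{l.level} and the idea of absorbing an
extremal quantity defined through pairs of points. That proof first converts the
Poincar\'e inequality into the existence of certain curves, by lower
semicontinuous approximation and the Arzel\`a--Ascoli theorem, and then improves
the curves by replacing parts of them. Here both stages are unnecessary, and so is
the assumption in \cite{EB} that $X$ is proper, which is not available in the
present setting.

It is remarked in \cite{KKLV} that some two-measure results could be reached by
combining \cite{KZ} with the weighted theory of \cite{FPW,MP}; see \cite{A} for a
recent treatment of that subject. Our proof divides along the same line, but
quotes neither theory. The slack $\tau>0$ in the balance condition reduces the
weighted part to Fubini's theorem. The only results taken from the literature are
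the Hardy--Littlewood maximal theorem, McShane's extension and the basic calculus
of weak upper gradients.

These are stated in Section~\ref{s.prelim}. Section~\ref{s.PI} contains the
definitions and a chaining lemma. In Section~\ref{s.main} we state the main
theorem and deduce it from two results proved afterwards: the pointwise
self-improvement in Section~\ref{s.point}, and the return to integral inequalities
in Section~\ref{s.return}.

\begin{remark}[Constants]
A constant $C$ may change between occurrences. It may depend on the doubling
constants and on the exponents and constants in the hypotheses, but not on
functions, balls, points or summation indices. A constant written with arguments,
such as $C(c_\mu)$, depends on those arguments alone.
\end{remark}

\section{Preliminaries}\label{s.prelim}

\subsection{Geodesic two-measure spaces}
Throughout, $1<p<\infty$ is fixed and $X=(X,d,\nu,\mu)$ is a \emph{geodesic
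two-measure space} in the sense of \cite{KKLV}. Thus $X$ has at least two points,
and any distinct $x,y\in X$ are the endpoints of a curve of length $d(x,y)$. Each
$m\in\{\mu,\nu\}$ is a complete Borel measure with a constant $c_m>1$ such that
\[
0<m(2B)\le c_m\,m(B)<\infty
\]
for all balls $B$. Balls are open and come with a center and a radius, and
$tB(x,r)=B(x,tr)$. The space $X$ is separable but need not be complete. We write
$u_{B;m}=\fint_Bu\,dm=m(B)^{-1}\int_Bu\,dm$.

Put $Q=\log_2c_\mu$. If $B$ has radius $r$ and $x\in B$, then $B\subset B(x,2r)$,
so repeated doubling gives
\begin{equation}\label{e.dim}
\mu(B)\le c_\mu\,\rho^{-Q}\mu(B(x,2\rho r)),\qquad 0<\rho\le1.
\end{equation}
By connectedness, a ball of radius $r$ either equals $X$ or has diameter at least
$r$. Hence
\begin{equation}\label{e.diam}
r/2\le\diam(B(x,r))\le2r,\qquad 0<r\le2\diam(X).
\end{equation}

\subsection{Lipschitz functions and upper gradients}
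Let $\Lip(X)$ be the space of real Lipschitz functions on $X$. A
$\kappa$-Lipschitz function $u$ on a nonempty set $F\subset X$ has a
$\kappa$-Lipschitz extension to $X$, given by McShane's formula
$x\mapsto\inf_{y\in F}(u(y)+\kappa d(x,y))$.

Let $1<t<\infty$. A $\mu$-measurable $g\ge0$ is a \emph{$t$-weak upper gradient}
of $u\in\Lip(X)$ if, for some nonnegative Borel function
$\rho\in L^t_{\rm loc}(\mu)$, we have $|u(x)-u(y)|\le\int_\gamma g\,ds$ for all
$x,y$ and all rectifiable curves $\gamma$ from $x$ to $y$ with
$\int_\gamma\rho\,ds<\infty$. The set of those $g$ that also lie in
$L^t_{\rm loc}(\mu)$ is denoted by $\mathcal D^t(u)$. It has a least element in
the $\mu$-a.e.\ order, the \emph{minimal} $t$-weak upper gradient.

The symbol $g_u$ always means the minimal $p$-weak upper gradient, for our fixed
$p$. For $u,v\in\Lip(X)$ and $a,b\in\R$, the following hold $\mu$-a.e.:
\begin{itemize}
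\item[(G1)] $g_u\le\kappa$ if $u$ is $\kappa$-Lipschitz;
\item[(G2)] $g_{au+bv}\le|a|g_u+|b|g_v$;
\item[(G3)] $g_u=g_v$ on the set $\{u=v\}$.
\end{itemize}
For these standard facts see \cite[Chapters 1 and 2]{BB}.

\subsection{The Hardy--Littlewood maximal function}
For $1\le q<\infty$ and $f\in L^\infty(\mu)$, set
\[
M_qf(x)=\sup_{B\ni x}\biggl(\fint_B|f|^q\,d\mu\biggr)^{1/q},
\]
where $B$ runs over balls. The operator $M_q$ is sublinear, and $M_qf$ is lower
semicontinuous. The maximal theorem \cite[Section 3.2]{BB}, applied to $|f|^q$,
says that
\begin{align}
\mu(\{M_qf>\lambda\})&\le C(c_\mu)\,\lambda^{-q}\int_X|f|^q\,d\mu,
 &&\lambda>0,\label{e.weak}\\
\int_X(M_qf)^t\,d\mu&\le C(c_\mu,t/q)\int_X|f|^t\,d\mu,
 &&q<t<\infty.\label{e.strong}
\end{align}
We use the following local form of \eqref{e.weak}, which corresponds to the
``max-max estimate'' of \cite{EB}.

\begin{lemma}\label{l.level}
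If $B$ is a ball, $x\in B$ and $\lambda>0$, then
\[
\frac{\mu(B\cap\{M_qf>\lambda\})}{\mu(B)}
\le C(c_\mu)\,\frac{M_qf(x)^q}{\lambda^q}.
\]
\end{lemma}

\begin{proof}
The claim is trivial unless $\lambda^q>c_\mu^2M_qf(x)^q$, so assume this. Let $B'$
be a ball that meets $B$ and has $\fint_{B'}|f|^q\,d\mu>\lambda^q$. Then
$\fint_{3B'}|f|^q\,d\mu>c_\mu^{-2}\lambda^q>M_qf(x)^q$, so $x\notin3B'$. Thus $B'$
has smaller radius than $B$, and $B'\subset3B$. It follows that
$B\cap\{M_qf>\lambda\}\subset\{M_q(\one_{3B}f)>\lambda\}$. Now use \eqref{e.weak}
and $\int_{3B}|f|^q\,d\mu\le c_\mu^2\mu(B)M_qf(x)^q$.
\end{proof}

\section{Balance conditions and Poincar\'e inequalities}\label{s.PI}

The hypotheses and the conclusion of the main theorem use the following notions
from \cite{KKLV}.

\begin{definition}\label{d.main}
Let $1\le q<\infty$ and $1<t<\infty$.
\begin{itemize}
\item[(a)] The \emph{$t$-balance condition} requires that
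\[
\biggl(\frac{\diam(B')}{\diam(B)}\biggr)^{t}\frac{\nu(B')}{\nu(B)}
\le C\,\frac{\mu(B')}{\mu(B)}
\]
for every ball $B$ and every ball $B'$ with center in $B$ and radius at most
$\diam(B)$.
\item[(b)] The \emph{$t$-independence property} requires that, for each
$u\in\Lip(X)$ and $t'\ge t$, the minimal $t'$-weak and $t$-weak upper gradients of
$u$ agree $\mu$-a.e.
\item[(c)] The \emph{$(q,t)$-Poincar\'e inequality} is \eqref{e.PI} with $t$ in
place of $p$, for all balls $B$, all $u\in\Lip(X)$ and all $g\in\mathcal D^t(u)$.
\item[(d)] For a ball $B_0$, let $\mathcal B_0$ consist of the balls $B$ with
$2B\subset B_0$, and put
\[
M^{\nu,q}_{\mathcal B_0}u(x)=\sup_{x\in B\in\mathcal B_0}\frac1{\diam(B)}
\biggl(\fint_B|u-u_{B;\nu}|^q\,d\nu\biggr)^{1/q},\qquad x\in B_0.
\]
The \emph{maximal $(q,t)$-Poincar\'e inequality} is the estimate
\[
\int_{B_0}\bigl(M^{\nu,q}_{\mathcal B_0}u\bigr)^t\,d\mu\le C\int_{B_0}g^t\,d\mu
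\]
for all balls $B_0$, all $u\in\Lip(X)$ and all $g\in\mathcal D^t(u)$.
\end{itemize}
\end{definition}

We shall work mostly with a condition that does not involve $\nu$.

\begin{definition}
Let $1\le q\le p$. The \emph{pointwise $q$-inequality} holds with constant $K>0$ if
\[
|u(x)-u(y)|\le K\,d(x,y)\max\{M_qg_u(x),M_qg_u(y)\}
\]
for all $u\in\Lip(X)$ and all $x,y\in X$.
\end{definition}

Integral inequalities give pointwise ones by the usual chaining along a geodesic;
compare \cite{HK}. The next lemma will be applied once with each measure.

\begin{lemma}\label{l.chain}
Let $m\in\{\mu,\nu\}$, $s\ge1$, $L\ge1$ and $u\in\Lip(X)$. Suppose that
\begin{equation}\label{e.one}
\fint_B|u-u_{B;m}|\,dm\le Cr\biggl(\fint_{LB}g_u^s\,d\mu\biggr)^{1/s}
\end{equation}
for all balls $B=B(z,r)$. Put $\theta=1-1/(2L)$. Then for each ball $B=B(z,r)$
there is $c_B\in\R$ such that, for all $x\in B$,
\begin{equation}\label{e.chain}
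|u(x)-c_B|\le C\sum_{j=0}^\infty r_j\,a_j(x)^{1/s},
\quad\text{where}\quad r_j=\theta^jr,\quad
a_j(x)=\fint_{B(x,2r_j)}\one_B\,g_u^s\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Take points $z_j$ on a geodesic from $z_0=z$ to $x$ with
$d(z_j,x)=\theta^jd(z,x)$; if $x=z$, take $z_j=z$. Let $B_j=B(z_j,r_j)$ and
$D_j=(2L)^{-1}B_j$. Since $d(z_j,z_{j+1})\le r_j-r_{j+1}=r_j/(2L)$ and
$\theta\ge1/2$, we have
\[
x\in B_{j+1}\subset B_j\subset B
\qquad\text{and}\qquad
D_{j+1}\subset2D_j\subset6D_{j+1}.
\]
In particular $B_j\subset B(x,2r_j)\subset3B_j$. By doubling and \eqref{e.one} for
the ball $2D_j$,
\[
|u_{D_j;m}-u_{D_{j+1};m}|
\le C\fint_{2D_j}|u-u_{2D_j;m}|\,dm
\le Cr_j\biggl(\fint_{B_j}g_u^s\,d\mu\biggr)^{1/s}
\le Cr_j\,a_j(x)^{1/s}.
\]
Continuity gives $u_{D_j;m}\to u(x)$. Summing over $j$ proves \eqref{e.chain} with
$c_B=u_{D_0;m}$, which does not depend on $x$.
\end{proof}

\begin{corollary}\label{c.point}
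The $(1,p)$-Poincar\'e inequality implies the pointwise $p$-inequality.
\end{corollary}

\begin{proof}
Inequality \eqref{e.one} holds with $m=\nu$, $s=p$ and $L=1$. For $x\ne y$, apply
\eqref{e.chain} in $B=B(x,2d(x,y))$ at both $x$ and $y$, and note that
$a_j^{1/p}\le M_pg_u$.
\end{proof}

\section{Main result}\label{s.main}

By H\"older's inequality, the $(p,p)$-Poincar\'e inequality implies the
$(1,p)$-Poincar\'e inequality. The following statement therefore contains
\cite[Theorem 6.1]{KKLV}.

\begin{theorem}\label{t.main}
Let $1<p<\infty$ and $0<\tau,\vartheta<p-1$. Suppose that the geodesic two-measure
space $X$ satisfies
\begin{itemize}
\item the $(1,p)$-Poincar\'e inequality,
\item the $(p-\tau)$-balance condition, and
\item the $(p-\vartheta)$-independence property.
\end{itemize}
Then there is $0<\eps_0<p-1$ such that both the maximal $(p,p-\eps)$-Poincar\'e
inequality and the $(p,p-\eps)$-Poincar\'e inequality hold for all
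$0\le\eps\le\eps_0$. The number $\eps_0$ depends only on
$p,\tau,\vartheta,c_\mu,c_\nu$ and the constant in the assumed Poincar\'e
inequality.
\end{theorem}

\begin{proof}
The pointwise $p$-inequality holds by Corollary~\ref{c.point}.
Theorem~\ref{t.point} improves it to a pointwise $q$-inequality with $1<q<p$.
Choose $s\in(q,p)$ so close to $p$ that $Q(p/s-1)<\tau$. By
Theorem~\ref{t.return},
\begin{equation}\label{e.goal}
\biggl(\fint_B|u-u_{B;\nu}|^p\,d\nu\biggr)^{1/p}
\le C\diam(B)\biggl(\fint_Bg_u^s\,d\mu\biggr)^{1/s}
\end{equation}
for all balls $B$ and all $u\in\Lip(X)$.

Set $\eps_0=\min\{\vartheta,(p-s)/2\}$ and let $t=p-\eps$ with
$0\le\eps\le\eps_0$. By the independence property, $g_u$ is also the minimal
$t$-weak upper gradient of $u$, so $g_u\le g$ $\mu$-a.e.\ for every
$g\in\mathcal D^t(u)$. As $t>s$, the $(p,t)$-Poincar\'e inequality follows from
\eqref{e.goal} and H\"older's inequality. Moreover, \eqref{e.goal} gives
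$M^{\nu,p}_{\mathcal B_0}u\le CM_s(\one_{B_0}g_u)$ in any ball $B_0$. Hence, by
\eqref{e.strong},
\[
\int_{B_0}\bigl(M^{\nu,p}_{\mathcal B_0}u\bigr)^t\,d\mu
\le C\int_{B_0}g_u^t\,d\mu\le C\int_{B_0}g^t\,d\mu.\qedhere
\]
\end{proof}

\begin{remark}
The independence property was not used for \eqref{e.goal}. When $\nu=\mu$ the
balance condition is automatic, and \eqref{e.goal} gives the Keith--Zhong theorem
for Lipschitz functions on a geodesic space.
\end{remark}

\section{Self-improvement of pointwise inequalities}\label{s.point}

This section is the heart of the proof. It uses neither geodesics nor the measure
$\nu$.

\begin{theorem}\label{t.point}
If the pointwise $p$-inequality holds with constant $K$, then the pointwise
$q$-inequality holds for some $1<q<p$. Both $q$ and the new constant depend only
on $K$, $p$ and $c_\mu$.
\end{theorem}

\begin{proof}
Let $q=p-1/k$, where the integer $k>1/(p-1)$ will be chosen at the end. Fix
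$u\in\Lip(X)$ and $\eta>0$, and put $G=\max\{M_qg_u,\eta\}$. Let $A\ge0$ be the
least number such that
\begin{equation}\label{e.A}
|u(x)-u(y)|\le A\,d(x,y)\max\{G(x),G(y)\}\qquad\text{for all }x,y\in X.
\end{equation}
It is finite because $u$ is Lipschitz and $G\ge\eta$. It suffices to bound $A$ in
terms of $K$, $p$ and $c_\mu$, since we may then let $\eta\to0$ in \eqref{e.A}.

Fix $x,y\in X$ and let $\lambda=\max\{G(x),G(y)\}$. For $i=1,\dots,k$ define
\[
\lambda_i=2^i\lambda,\qquad U_i=\{G>\lambda_i\}=\{M_qg_u>\lambda_i\}.
\]
The sets $U_i$ decrease with $i$ and contain neither $x$ nor $y$. The choice of
$q$ ensures that
\begin{equation}\label{e.levels}
\lambda_i^{p-q}\lambda^q=2^{i/k}\lambda^p\le2\lambda^p.
\end{equation}
By \eqref{e.A}, the restriction of $u$ to $X\setminus U_i$ is
$A\lambda_i$-Lipschitz. Let $u_i$ be an $A\lambda_i$-Lipschitz extension of it to
$X$, and set
\[
v=\frac1k\sum_{i=1}^ku_i,\qquad h=\sum_{i=1}^k\lambda_i\one_{U_i}.
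\]
Then $v(x)=u(x)$ and $v(y)=u(y)$. By (G1) and (G3), we have
$g_{u_i}\le A\lambda_i$ a.e.\ in $X$ and $g_{u_i}=g_u$ a.e.\ in $X\setminus U_i$.
Thus (G2) gives
\begin{equation}\label{e.gv}
g_v\le g_u\one_{X\setminus U_k}+\frac Ak\,h\qquad\mu\text{-a.e.}
\end{equation}

We estimate the two terms on an arbitrary ball $B$ containing $x$ or $y$. Since
$g_u=g_{u_k}\le A\lambda_k$ a.e.\ in $X\setminus U_k$ and
$\fint_Bg_u^q\,d\mu\le\lambda^q$, inequality \eqref{e.levels} yields
\[
\fint_Bg_u^p\,\one_{X\setminus U_k}\,d\mu
\le(A\lambda_k)^{p-q}\lambda^q\le2A^{p-q}\lambda^p.
\]
Summing a geometric series shows that $h\le2\max_i\lambda_i\one_{U_i}$. By
Lemma~\ref{l.level} and \eqref{e.levels},
\[
\fint_Bh^p\,d\mu
\le2^p\sum_{i=1}^k\lambda_i^p\,\frac{\mu(B\cap U_i)}{\mu(B)}
\le2^pC(c_\mu)\sum_{i=1}^k\lambda_i^{p-q}\lambda^q
\le C(p,c_\mu)\,k\lambda^p.
\]
Together with \eqref{e.gv}, these bounds give
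\[
\max\{M_pg_v(x),M_pg_v(y)\}
\le C(p,c_\mu)\bigl(A^{1-q/p}+k^{1/p-1}A\bigr)\lambda.
\]

Now apply the pointwise $p$-inequality to $v$. With $C_0=K\,C(p,c_\mu)$, we get
\[
|u(x)-u(y)|=|v(x)-v(y)|
\le C_0\bigl(A^{1-q/p}+k^{1/p-1}A\bigr)\,d(x,y)\max\{G(x),G(y)\}.
\]
The points $x,y$ were arbitrary, so the minimality of $A$ implies
\[
A\le C_0A^{1-q/p}+C_0k^{1/p-1}A.
\]
Since $p>1$ and $C_0$ does not depend on $k$, we can choose $k=k(K,p,c_\mu)$ with
$C_0k^{1/p-1}\le1/2$. As $A$ is finite, it follows that $A\le(2C_0)^{p/q}$.
\end{proof}

\section{From pointwise to two-measure inequalities}\label{s.return}

The maximal function in a pointwise inequality involves $g_u$ on the whole space.
A cutoff removes the distant part, after which the inequality can be integrated.

\begin{lemma}\label{l.local}
Suppose that the pointwise $q$-inequality holds with constant $K$, and let $s>q$.
Then \eqref{e.one} holds with $m=\mu$ and $L=4K+1$ for all $u\in\Lip(X)$ and all
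balls.
\end{lemma}

\begin{proof}
Let $B$ have radius $r$, and put $H=M_q(\one_{LB}\,g_u)$. We claim that
\begin{equation}\label{e.local}
|u(x)-u(y)|\le2K\,d(x,y)\max\{H(x),H(y)\},\qquad x,y\in B.
\end{equation}
Adding a constant to $u$ does not change $g_u$, so by symmetry we may assume that
$u(x)=0<u(y)$. Define
\[
\kappa=\frac{u(y)}{2K\,d(x,y)},\qquad
\varphi=u(y)-\kappa\,d(\cdot,y),\qquad
w=\max\{0,\min\{u,\varphi\}\}.
\]
Then $w$ is Lipschitz, $w(x)=0$, $w(y)=u(y)$, and $w$ vanishes outside
$B(y,2Kd(x,y))\subset LB$. The sets $\{w=0\}$, $\{w=\varphi\}$ and
$\{w=u\}\cap LB$ cover $X$, so $g_w\le\one_{LB}\,g_u+\kappa$ a.e.\ by (G1) and
(G3). The pointwise $q$-inequality for $w$ gives
\[
u(y)\le K\,d(x,y)\bigl(\max\{H(x),H(y)\}+\kappa\bigr)
=K\,d(x,y)\max\{H(x),H(y)\}+\tfrac12u(y),
\]
which proves \eqref{e.local}. Average it over $x,y\in B$, and use H\"older's
inequality, \eqref{e.strong} and doubling:
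\[
\fint_B|u-u_{B;\mu}|\,d\mu
\le8Kr\biggl(\fint_BH^s\,d\mu\biggr)^{1/s}
\le Cr\biggl(\fint_{LB}g_u^s\,d\mu\biggr)^{1/s}.\qedhere
\]
\end{proof}

It remains to bring back the measure $\nu$. Only this step uses the balance
condition.

\begin{theorem}\label{t.return}
Let $1\le q<s<p$ and $0<\tau<p-1$ satisfy $\sigma:=\tau-Q(p/s-1)>0$. If the
pointwise $q$-inequality and the $(p-\tau)$-balance condition hold, then
\eqref{e.goal} holds for all balls $B$ and all $u\in\Lip(X)$.
\end{theorem}

\begin{proof}
Inequality \eqref{e.goal} depends on $B$ only as a set, so we may assume that its
radius satisfies $r\le2\diam(X)$. By Lemmas~\ref{l.local} and~\ref{l.chain}, the
estimate \eqref{e.chain} holds in $B$. We bound each of its terms in $L^p(\nu)$.
Write $a=\fint_Bg_u^s\,d\mu$. From \eqref{e.dim} we get
\begin{equation}\label{e.sup}
a_j(x)\le c_\mu\,\theta^{-jQ}a,\qquad x\in B.
\end{equation}

Fix $j$, and for $y\in B$ let $B_y=B(y,r_j/2)$. By \eqref{e.diam}, the radius of
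$B_y$ is at most $\diam(B)$, and $\diam(B_y)\ge\theta^j\diam(B)/8$. The balance
condition therefore gives
\[
\frac{\nu(B_y)}{\nu(B)}\le C\theta^{j(\tau-p)}\frac{\mu(B_y)}{\mu(B)}.
\]
If $d(x,y)<2r_j$, then $x\in4B_y$ and $\mu(B_y)\le c_\mu\,\mu(B(x,2r_j))$. Hence,
by Fubini's theorem and the doubling of $\nu$,
\begin{equation}\label{e.mean}
\fint_Ba_j\,d\nu
\le c_\mu\int_B\frac{\nu(4B_y)}{\nu(B)\,\mu(B_y)}\,g_u(y)^s\,d\mu(y)
\le C\theta^{j(\tau-p)}a.
\end{equation}
Combining \eqref{e.sup} and \eqref{e.mean}, we find that
\[
r_j^p\fint_Ba_j^{p/s}\,d\nu
\le C\,\theta^{jp}r^p\,\bigl(\theta^{-jQ}a\bigr)^{p/s-1}\,\theta^{j(\tau-p)}a
=C\,\theta^{j\sigma}r^pa^{p/s}.
\]
Minkowski's inequality and \eqref{e.chain} now give
\[
\biggl(\fint_B|u-u_{B;\nu}|^p\,d\nu\biggr)^{1/p}
\le2\biggl(\fint_B|u-c_B|^p\,d\nu\biggr)^{1/p}
\le Cr\,a^{1/s}\sum_{j=0}^\infty\theta^{j\sigma/p}.
\]
The series converges because $\sigma>0$, and $r\le2\diam(B)$ by \eqref{e.diam}.
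This proves \eqref{e.goal}, and with it Theorem~\ref{t.main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco,
\emph{Semicontinuity problems in the calculus of variations},
Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{A} R.~Anttila,
\emph{An approach to sub-Gaussian heat kernel estimates via analysis on metric
spaces}, arXiv:2509.04155.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{CW} S.~Chanillo and R.~L. Wheeden,
\emph{Weighted Poincar\'e and Sobolev inequalities and estimates for weighted
Peano maximal functions}, Amer. J. Math. 107 (1985), 1191--1226.

\bibitem{EB} S.~Eriksson-Bique,
\emph{Alternative proof of Keith--Zhong self-improvement and connectivity},
Ann. Acad. Sci. Fenn. Math. 44 (2019), 407--425.

\bibitem{EBLV} S.~Eriksson-Bique, J.~Lehrb\"ack and A.~V. V\"ah\"akangas,
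\emph{Self-improvement of weighted pointwise inequalities on open sets},
arXiv:2002.11520.

\bibitem{FPW} B.~Franchi, C.~P\'erez and R.~L. Wheeden,
\emph{Self-improving properties of John--Nirenberg and Poincar\'e inequalities on
spaces of homogeneous type}, J. Funct. Anal. 153 (1998), 108--146.

\bibitem{HK} P.~Haj\l asz and P.~Koskela,
\emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{KZ} S.~Keith and X.~Zhong,
\emph{The Poincar\'e inequality is an open ended condition},
Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{KKLV} J.~Kinnunen, R.~Korte, J.~Lehrb\"ack and A.~V. V\"ah\"akangas,
\emph{A maximal function approach to two-measure Poincar\'e inequalities},
arXiv:1801.06978.

\bibitem{KLVZ} J.~Kinnunen, J.~Lehrb\"ack, A.~V. V\"ah\"akangas and X.~Zhong,
\emph{Maximal function estimates and self-improvement results for Poincar\'e
inequalities}, arXiv:1705.05072.

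\bibitem{L} J.~L. Lewis,
\emph{On very weak solutions of certain elliptic systems},
Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{MP} P.~MacManus and C.~P\'erez,
\emph{Generalized Poincar\'e inequalities: sharp self-improving properties},
Internat. Math. Res. Notices 1998, no.~2, 101--116.

\end{thebibliography}

\end{document}
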